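\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem*{rw}{Related Work}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{exs}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open problem}

\newcommand\op{\operatorname{op}}
\newcommand\id{\operatorname{id}}
\newcommand\el{\operatorname{el}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Grp{\mathbf{Grp}}
\newcommand\Mon{\mathbf{Mon}}
\newcommand\CMon{\mathbf{CMon}}
\newcommand\CRig{\mathbf{CRig}}
\newcommand\CRing{\mathbf{CRing}}
\newcommand\ca{\mathcal{A}}
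\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
\newcommand\cq{\mathcal{Q}}
\newcommand\cs{\mathcal{S}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}

\begin{document}

\title{When are free cocompletions locally cartesian closed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cp\ck$ be the free completion of a category $\ck$ under colimits, and let $\cs$ be the category of finite nonempty ordinals and strictly increasing maps. For every locally finitely presentable $\ck$ we prove that $\cp\ck$ is cartesian closed iff the functors $A\times-$ preserve colimits of shape $\cs$, and locally cartesian closed iff these colimits are stable under pullback. Contrary to a theorem of Ad\'amek and Rosick\'y, the two properties differ: $\cp\Cat$ has only the first. For arbitrary $\ck$ we prove that $\cp\ck$ is complete as soon as it has powers. We also answer two questions of Ad\'amek and Rosick\'y.
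\end{abstract}

\maketitle

\section{Introduction}

The small presheaves on a locally small category $\ck$, that is, the small colimits of representables, form its free cocompletion $\cp\ck$. When $\ck$ is large, limits and exponentials of small presheaves can fail to be small. Ad\'amek and Rosick\'y \cite{AR} state that cartesian closedness of $\cp\ck$ has two consequences. If $\ck$ has finite products, it makes $\cp\ck$ complete (their Theorem 3.12). If $\ck$ is complete, it makes $\cp\ck$ locally cartesian closed (their Theorem 3.19). From the latter they derive local cartesian closedness of $\cp\ck$ for complete categories that are additive, cartesian closed or coextensive (their Corollary 3.20).

We show that the first implication needs no assumption on $\ck$, and much less than cartesian closedness: \emph{if $\cp\ck$ has powers, it is complete}. The second implication turns out to be false, with counterexamples in each of the three classes.

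Our main result, Theorem \ref{main}, replaces it by a necessary and sufficient condition. A locally presentable category is itself locally cartesian closed iff all its colimits are universal. For its free cocompletion a single shape decides, namely the category $\cs$ of finite nonempty ordinals and strictly increasing maps. Let $\ck$ be locally finitely presentable or, more generally, locally presentable with universal directed colimits. Then
\begin{enumerate}
\item[(a)] \emph{$\cp\ck$ is cartesian closed iff every functor $A\times-$ on $\ck$ preserves $\cs$-colimits}, and
\item[(b)] \emph{$\cp\ck$ is locally cartesian closed iff $\cs$-colimits are universal in $\ck$.}
\end{enumerate}
Unlike the earlier criteria, these contain no smallness or solution set condition. They follow from Theorem \ref{small}: a presheaf on a locally presentable category which turns directed colimits into limits is small iff it does the same with $\cs$-colimits. The proof is combinatorial and uses no large cardinals.

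It follows that $\cp\ck$ is locally cartesian closed for every Grothendieck abelian category and every additive locally finitely presentable category. The table lists some examples. Here $\Mon$, $\CMon$ and $\CRig$ are the categories of monoids, commutative monoids and commutative semirings.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\ck$ & $\Ab$ & $\Grp$ & $\Cat$ & $\Mon$ & $\CMon$ & $\CRig$\\
\hline
$\cp\ck$ cartesian closed & yes & yes & yes & yes & yes & yes\\
\hline
locally so & yes & yes & no & no & no & no\\
\hline
\end{tabular}
\end{center}

Finally, we answer two questions of \cite{AR} negatively. The presheaves $\ck(A\times-,B)$ can all be petty without all being small, even for locally finitely presentable $\ck$. And the free coproduct completion of $\Ab$ is not locally cartesian closed.

\begin{rw}
{\em
Petty and lucid functors are due to Freyd \cite{F}. Rosick\'y \cite{R} reduced cartesian closedness of $\cp\ck$ to smallness of the presheaves $\ck(A\times-,B)$, and Day and Lack \cite{DL} treated limits and closed structures in the enriched setting. For exact completions, criteria in terms of weak universal properties were given by Carboni and Rosolini \cite{CR} and Emmenegger \cite{E}. Our completeness theorem parallels the result of Ad\'amek, Koubek and Velebil \cite{AKV} that colimits commuting with countable products in $\Set$ are countably filtered.

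Section 3 uses Morley's method of extracting indiscernibles \cite{Mo}. Taylor \cite{T} used the Erd\H os--Rado theorem in a similar way to bound subdirectly irreducible algebras. The proof of Lemma \ref{merge} is in the spirit of the composition method of Feferman and Vaught \cite{FV}. For additive functors, pettiness is a form of the existence of flat precovers, proved for modules by Bican, El Bashir and Enochs \cite{BEE}. Linear representations of $\cs$ and their coinvariants are studied in \cite{GS}.
}
\end{rw}

\section{$\cp\ck$ is complete whenever it has powers}

Categories are locally small, diagrams are small, and $Y\colon\ck\to\cp\ck$ is the Yoneda embedding. For a presheaf $F$, an element $\varphi\in FX$ and a morphism $g\colon X'\to X$ we write $\varphi g$ for $Fg(\varphi)$. In the category $\el F$ of elements, a morphism $(X,\varphi)\to(W,w)$ is a morphism $g\colon X\to W$ with $wg=\varphi$.

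\begin{definition}[see \cite{F}]
A presheaf $F$ is \emph{petty} if there is a set of objects of $\el F$ such that every object has a morphism into one of them. A category is \emph{pre-complete} if the presheaf of cones of every diagram is petty. A category with finite products is \emph{cartesian pre-closed} \cite{AR} if all presheaves $\ck(A\times-,B)$ are small.
\end{definition}

For $u,v\in FB$ we denote by $E_{u,v}\subseteq YB$ the sieve of all $x\colon X\to B$ with $ux=vx$.

\begin{remark}\label{known}
We use the following known facts.

(a) Small presheaves are petty. Colimits in $\cp\ck$, and all limits that exist there, are formed objectwise.

(b) $\cp\ck$ is complete iff $\ck$ is pre-complete \cite[Theorem 5.1]{DL}.

(c) A presheaf $F$ on a complete category is small iff $F$ and all the sieves $E_{u,v}$ are petty \cite[Lemma 1]{R}.

(d) For complete $\ck$, the category $\cp\ck$ is cartesian closed iff $\ck$ is cartesian pre-closed \cite[Proposition 1]{R}.
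\end{remark}

\begin{theorem}\label{powers}
For every category $\ck$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\cp\ck$ has the power $F^I$ for every object $F$ and every set $I$,
\item[(ii)] $\ck$ is pre-complete, and
\item[(iii)] $\cp\ck$ is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{known}(b) only i $\to$ ii needs a proof.

(1) $\cp\ck$ has products. A summand of a small presheaf $\colim YK_j$ is small, being the colimit of those connected components of the diagram that map into it. And the objectwise product $\prod_{i\in I}F_i$ is a summand of $(\coprod_{i\in I}F_i)^I$.

(2) Let $G$ be small and $u,v\in GB$. We prove that $E=E_{u,v}$ is petty. We can assume $u\ne v$. Let $L$ be the quotient of the copower $\N\cdot(YB\times G)$ by the relations
$$
(n,b,ub)\sim(n+1,b,vb)\qquad(n\in\N,\ b\colon X\to B).
$$
It is a coequalizer of small presheaves, hence small. All triples representing an element $z\in LX$ have the same middle entry $b$, which we call the \emph{base} of $z$. If $b\notin E$, the displayed pairs are pairwise disjoint, so $z$ is either one such pair or a singleton. In that case define the \emph{height} of $z$ to be the least first entry of its representatives. Whenever $z$ and a restriction $zk$ both have a height, these heights differ by at most $1$.

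Let $l_n\in LB$ be the class of $(n,\id_B,u)$. It has height $n$. Consider the elements
$$
s=(l_0,l_0,l_0,\dots)\quad\text{and}\quad t=(l_0,l_1,l_2,\dots)
$$
of $L^\N B$. By (i), $L^\N$ is a small colimit of representables $YK_j$, with injections given by elements $z_j\in L^\N K_j$. Let $b_{jn}\colon K_j\to B$ be the base of the $n$-th component of $z_j$. We show that every $x\colon X\to B$ in $E$ factorizes through some $b_{jn}$ lying in $E$.

Since $ux=vx$, we have $l_nx=l_{n+1}x$ for all $n$, and so $sx=tx$. Write $s=z_jg$ and $t=z_{j'}g'$. Then $gx$ and $g'x$ are identified in $\colim\ck(X,K_j)$. Hence the diagram contains a zigzag $j=j_0,\dots,j_m=j'$ together with morphisms $h_r\colon X\to K_{j_r}$ such that $z_{j_r}h_r=sx$. In particular $b_{j_rn}h_r=x$ for all $r$ and $n$. Of any two neighbours in the list
$$
s,\ z_{j_0},\ \dots,\ z_{j_m},\ t
$$
one is a restriction of the other. Take $n>m+2$. If no $b_{j_rn}$ were in $E$, the $n$-th components of this list would all have heights, and these would pass from $0$ to $n$ in $m+2$ steps of size at most $1$. This is impossible.

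(3) The presheaf of cones of a diagram in $\ck$ is the equalizer of a pair $G_0\rightrightarrows G_1$ between products of representables. These products are small by (1). Cover $G_0$ by a set of representables. Then the equalizer is covered by a set of sieves as in (2), so it is petty.
\end{proof}

\begin{corollary}\label{cccomplete}
For every category $\ck$, if $\cp\ck$ is cartesian closed, then it is complete.
\end{corollary}

Indeed, $F^I$ is the exponential $[I\cdot1,F]$.

\begin{remark}
For $\ck$ with finite products this is stated in \cite[Theorem 3.12]{AR}. The argument there uses the second part of \cite[Lemma 3.10]{AR}. That part cannot hold as stated: for a connected diagram which is independent of the first variable, its hypothesis is satisfied in every category.
\end{remark}

Local cartesian closedness has to be tested in all slices of $\ck$. The following is the analogue for $\cp\ck$ of the criteria in \cite{CR,E}.

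\begin{prop}\label{slices}
Let $\ck$ be complete. Then $\cp\ck$ is locally cartesian closed iff every slice $\ck/A$ is cartesian pre-closed.
\end{prop}

\begin{proof}
The usual equivalence between presheaves on $\ck/A$ and presheaves over $YA$ restricts to $\cp(\ck/A)\simeq\cp\ck/YA$. By Remark \ref{known}(d) it remains to show that $\cp\ck/H$ is cartesian closed for every small $H$, provided that this holds for representable $H$.

Let $F,G$ be objects of $\cp\ck/H$. Define a presheaf $M$ over $H$ whose elements above $h\colon YX\to H$ are the morphisms $YX\times_HF\to G$ over $H$. Morphisms $T\to M$ over $H$ correspond naturally to morphisms $T\times_HF\to G$ over $H$. This is the definition for representable $T$, and it follows for small $T$ because colimits of presheaves are universal. So we only need $M$ to be small.

For $h\colon YA\to H$, the Yoneda lemma identifies the pullback $h^*M$ with the exponential $[h^*F,h^*G]$ of $\cp\ck/YA$. Thus $h^*M$ is small. If $h_j\colon YA_j\to H$ is a colimit cocone, then $M=\colim h_j^*M$ is small, too.
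\end{proof}

\section{Which finitary presheaves are small?}

\begin{definition}
The category $\cs$ has as objects the ordinals $n=\{0,\dots,n-1\}$ with $0<n<\omega$, and as morphisms the strictly increasing maps. Given $T\colon\cs^{\op}\to\Set$, a sequence $t_n\in T_n$ is \emph{compatible} if $t_n\sigma=t_m$ for all $\sigma\colon m\to n$.

Let $F$ be a presheaf on a cocomplete category $\cl$. We call it \emph{finitary} if it turns directed (equivalently, filtered) colimits into limits. For a diagram $D\colon\cs\to\cl$ with colimit cocone $d_n\colon D_n\to Z$ we have the \emph{comparison map}
$$
\gamma_D\colon FZ\to\lim FD_n,\qquad\psi\mapsto(\psi d_n)_n .
$$
\end{definition}

This section is devoted to the proof of the following result.

\begin{theorem}\label{small}
A finitary presheaf on a locally presentable category is
\begin{enumerate}
\item[(a)] petty iff all comparison maps $\gamma_D$ are surjective, and
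\item[(b)] small iff all comparison maps $\gamma_D$ are bijective.
\end{enumerate}
\end{theorem}

\begin{remark}\label{stretch}
(1) For a nonempty linearly ordered set $\Lambda$ let $\cs(n,\Lambda)$ be the set of strictly increasing maps $a\colon n\to\Lambda$. These maps correspond to the finite nonempty subsets of $\Lambda$, which form a directed poset. Every $D\colon\cs\to\cl$ thus yields a directed diagram. We denote its colimit by $D[\Lambda]$ and the injections by
$$
e_a\colon D_n\to D[\Lambda],\qquad\text{so that}\quad e_a\cdot D\sigma=e_{a\sigma}.
$$

(2) We use the Erd\H os--Rado theorem \cite{ER}. Let $\mu$ be an infinite cardinal, $\beth_0(\mu)=\mu$ and $\beth_{n+1}(\mu)=2^{\beth_n(\mu)}$. If the $(n+1)$-element subsets of a set of cardinality greater than $\beth_n(\mu)$ are coloured by at most $\mu$ colours, then there is a subset of cardinality $\mu^+$ on which the colouring is constant.
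\end{remark}

The first lemma is Morley's argument \cite{Mo} in the form we need.

\begin{lemma}\label{morley}
Let $\theta$ be an infinite cardinal, let $T\colon\cs^{\op}\to\Set$ have values of cardinality at most $\theta$, and put $\nu=\beth_{\theta^+}$. For every natural transformation $c\colon\cs(-,\nu)\to T$ there is a compatible sequence $t_n\in T_n$ each member of which is a value of $c$.
\end{lemma}

\begin{proof}
Call $t\in T_n$ \emph{large} if for every $\xi<\theta^+$ there is a subset of $\nu$ of cardinality $\beth_\xi$ all of whose increasing $n$-tuples are sent by $c$ to $t$. We choose large elements $t_n$ by induction.

Given $\theta\le\xi<\theta^+$, take a subset of cardinality $\beth_{\xi+\omega}$ witnessing that $t_n$ is large. (To start, for $n=0$, take any subset of that cardinality.) By the Erd\H os--Rado theorem it has a subset of cardinality $\beth_\xi$ on whose increasing $(n+1)$-tuples $c$ has a constant value $s_\xi$. Since $\theta^+$ is regular, some $t_{n+1}$ equals $s_\xi$ for unboundedly many $\xi<\theta^+$, and is therefore large. For $n>0$ naturality gives $t_{n+1}\sigma=t_n$ for all $\sigma\colon n\to n+1$, and these maps generate $\cs$.
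\end{proof}

In the next two lemmas $\cl$ is locally $\lambda$-presentable, and $F$ is a finitary presheaf whose comparison maps are all surjective. Let $\cl_\lambda$ be a small full subcategory representing the $\lambda$-presentable objects. Fix an infinite cardinal $\theta$ which bounds the number of morphisms of $\cl_\lambda$ and the cardinalities of $FQ$ for $Q\in\cl_\lambda$. Put
$$
\nu=\beth_{\theta^+}\quad\text{and}\quad\mu=2^\nu .
$$

Let $P_0\in\cl_\lambda$, let $X$ be an object under $P_0$, and let $\varphi\in FX$. For $Q\in P_0/\cl_\lambda$ and morphisms $q,q'\colon Q\to X$ under $P_0$ we write $q\equiv q'$ if
$$
\varphi[q,r]=\varphi[q',r]\quad\text{in}\quad F(Q+_{P_0}R)
$$
for all $R\in P_0/\cl_\lambda$ and all $r\colon R\to X$ under $P_0$. This equivalence relation is preserved by precomposition with morphisms of $P_0/\cl_\lambda$.

\begin{lemma}\label{index}
For every $Q$ the relation $\equiv$ has at most $\mu$ classes.
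\end{lemma}

\begin{proof}
Suppose that $q_\alpha\colon Q\to X$ $(\alpha<\mu^+)$ are pairwise inequivalent. For $\alpha<\beta$ choose $r_{\alpha\beta}\colon R_{\alpha\beta}\to X$ with
$$
\varphi[q_\alpha,r_{\alpha\beta}]\ne\varphi[q_\beta,r_{\alpha\beta}].
$$
The category $P_0/\cl_\lambda$ has at most $\theta$ objects. By the Erd\H os--Rado theorem we can pass to a subfamily, reindexed increasingly by $\nu$, for which all $R_{\alpha\beta}$ are the same object $R$ under $P_0$.

Let $D_n$ be the coproduct in $P_0/\cl$ of copies $Q_i$ of $Q$ $(i<n)$ and copies $R_{ij}$ of $R$ $(i<j<n)$. Relabelling the copies makes this a diagram $D\colon\cs\to\cl$ of $\lambda$-presentable objects. For $a\in\cs(n,\nu)$ let $g_a\colon D_n\to X$ have the components $q_{a(i)}$ and $r_{a(i)a(j)}$. Apply Lemma \ref{morley} to $c(a)=\varphi g_a$. We obtain a compatible sequence $\psi_n\in FD_n$ with $\psi_2=\varphi g_{(\alpha,\beta)}$ for some $\alpha<\beta$. Since $\gamma_D$ is surjective, $\psi_2=\psi d_2$ for some $\psi$.

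Let $k_0,k_1\colon Q\to D_2$ and $k\colon R\to D_2$ be the injections. We have $D_1=Q$, and $k_0,k_1$ are the images under $D$ of the two maps $1\to2$. Hence $d_2k_0=d_2k_1$, and
$$
\varphi[q_\alpha,r_{\alpha\beta}]=\psi d_2[k_0,k]=\psi d_2[k_1,k]=\varphi[q_\beta,r_{\alpha\beta}],
$$
a contradiction.
\end{proof}

The main step is to merge two morphisms into $X$ while keeping all of $\varphi$. A diagram of $\lambda$-presentable objects is not enough for that, so we build one out of copies of $X$ itself.

\begin{lemma}\label{merge}
There is a cardinal $\kappa$ with the following property. Given $\varphi\in FX$, $P\in\cl_\lambda$ and morphisms $x_\alpha\colon P\to X$ $(\alpha<\kappa)$, there are $\alpha<\beta$ and a morphism $g\colon(X,\varphi)\to(Z,\psi)$ of $\el F$ with $gx_\alpha=gx_\beta$.
\end{lemma}

\begin{proof}
Put $\theta_1=2^\mu$, $\nu_1=\beth_{\theta_1^+}$ and $\kappa=(2^{\nu_1})^+$. Let $P_0=P+P$ and $\cq=P_0/\cl_\lambda$.

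(1) Let $U$ be an object under $P_0$, given by $u_0,u_1\colon P\to U$. Take copies $P_i$ of $P$ $(i<n)$ and $U_{ij}$ of $U$ $(i<j<n)$, and let $G_nU$ be the colimit of the finite diagram formed by all the morphisms
$$
P_i\xrightarrow{\ u_0\ }U_{ij}\xleftarrow{\ u_1\ }P_j .
$$
This is a functor of $n\in\cs$ and $U\in P_0/\cl$. We have $G_1U=P$ and $G_2U=U$, and the two maps $1\to2$ induce $u_0$ and $u_1$. Each $G_n$ preserves filtered colimits and sends $\cq$ to $\lambda$-presentable objects. Since $U$ is the filtered colimit of all $q\colon Q\to U$ under $P_0$ with $Q\in\cq$, we get
$$
F(G_nU)=\lim_{q\colon Q\to U}F(G_nQ).\leqno(*)
$$

(2) For $\alpha<\beta$ let $X_{\alpha\beta}$ be $X$ regarded as an object under $P_0$ via $[x_\alpha,x_\beta]$. Let $H_{\alpha\beta}$ be the quotient modulo $\equiv$ of the presheaf $\hom(-,X_{\alpha\beta})$ on $\cq$. By Lemma \ref{index} its values have cardinality at most $\mu$. As $\cq$ has at most $\theta$ morphisms, there are at most $2^\mu=\theta_1$ such presheaves up to isomorphism. By the Erd\H os--Rado theorem we can pass to a subfamily, reindexed increasingly by $\nu_1$, for which all $H_{\alpha\beta}$ are isomorphic to one presheaf $H$. Fix natural surjections
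$$
p_{\alpha\beta}\colon\hom(-,X_{\alpha\beta})\to H
$$
whose kernels are the relations $\equiv$.

(3) Let $T_n$ be the set of natural transformations $H\to FG_n$ between presheaves on $\cq$. This defines $T\colon\cs^{\op}\to\Set$ with values of cardinality at most $\theta^\mu=\theta_1$. We define $c\colon\cs(-,\nu_1)\to T$ as follows.

Given $a\in\cs(n,\nu_1)$, $Q\in\cq$ and $h\in HQ$, choose for all $i<j<n$ a morphism $q_{ij}\colon Q\to X_{a(i)a(j)}$ with $p_{a(i)a(j)}(q_{ij})=h$. Together with the $x_{a(i)}$ these induce a morphism $f\colon G_nQ\to X$. Put
$$
c(a)_Q(h)=\varphi f .
$$
This does not depend on the choices. Indeed, it is enough to change one $q_{ij}$ at a time. Let $R$ be the colimit of the diagram in (1) with the copy $Q_{ij}$ omitted. It is $\lambda$-presentable, and it lies under $P_0$ via $P_i$ and $P_j$. Then $G_nQ=Q+_{P_0}R$ and $f=[q_{ij},r]$, where $r\colon R\to X_{a(i)a(j)}$ is a morphism under $P_0$ determined by the remaining choices. So the claim is the definition of $\equiv$.

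Because the choices are irrelevant, $c(a)_Q$ is natural in $Q$: for $k\colon Q'\to Q$ use the morphisms $q_{ij}k$. For the same reason $c(a\sigma)=c(a)\sigma$: use the morphisms $q_{\sigma(i)\sigma(j)}$.

(4) Lemma \ref{morley} gives a compatible sequence $t_n\colon H\to FG_n$ with $t_2=c(\alpha,\beta)$ for some $\alpha<\beta$. Put $U=X_{\alpha\beta}$. By $(*)$ there are unique elements $\psi_n\in F(G_nU)$ with
$$
\psi_n\,G_nq=(t_n)_Q\big(p_{\alpha\beta}(q)\big)\qquad\text{for all }q\colon Q\to U,\ Q\in\cq .
$$
By uniqueness they form a compatible sequence. For $n=2$ the right-hand side is $\varphi q$, so $\psi_2=\varphi$.

Let $d_n\colon G_nU\to Z$ be the colimit of the $\cs$-diagram $n\mapsto G_nU$. Its comparison map is surjective, so there is $\psi\in FZ$ with $\psi d_2=\varphi$. Since $d_2x_\alpha=d_1=d_2x_\beta$, we can take $g=d_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
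Let $F$ be a finitary presheaf on a locally $\lambda$-presentable category $\cl$.

(1) Suppose that $F$ is petty, as witnessed by elements $(W_k,w_k)$, $k\in K$. Let $D\colon\cs\to\cl$ be a diagram and $\psi_n\in FD_n$ a compatible sequence. Let $T_n$ be the set of pairs $(k,g)$ with $g\colon D_n\to W_k$ and $w_kg=\psi_n$. Choose $\nu$ for $T$ as in Lemma \ref{morley}.

Since $F$ is finitary, there is $\varphi\in F(D[\nu])$ with $\varphi e_a=\psi_n$ for all $n$ and all $a\in\cs(n,\nu)$. Choose $k$ and $h\colon D[\nu]\to W_k$ with $w_kh=\varphi$. Lemma \ref{morley} applied to $c(a)=(k,he_a)$ gives a cocone $g_n\colon D_n\to W_k$ with $w_kg_n=\psi_n$. The induced morphism $g\colon\colim D\to W_k$ satisfies $\gamma_D(w_kg)=(\psi_n)_n$. Thus $\gamma_D$ is surjective.

(2) Suppose that all $\gamma_D$ are surjective. Call an object of $\el F$ \emph{reduced} if every morphism out of it is monic in $\cl$. We show that every $(X,\varphi)$ has a morphism into a reduced object.

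As $F$ is finitary, $\el F$ has colimits of nonempty chains, formed as in $\cl$. Well-order the set of parallel pairs $P\rightrightarrows X$ with $P\in\cl_\lambda$, and build a continuous chain in $\el F$ starting at $(X,\varphi)$. At each successor step, merge the image of the next pair by a morphism of $\el F$ if this is possible, and use the identity otherwise. Let $(X,\varphi)^*$ be the colimit. If the image of one of our pairs can be merged by a morphism out of $(X,\varphi)^*$, then it is already merged in $(X,\varphi)^*$.

Iterate $(-)^*$ along $\lambda$, taking colimits at limit steps, to obtain objects $(X_\xi,\varphi_\xi)$ for $\xi\le\lambda$. A pair $P\rightrightarrows X_\lambda$ with $P\in\cl_\lambda$ factorizes through some $X_\xi$ with $\xi<\lambda$. If it is merged by a morphism out of $(X_\lambda,\varphi_\lambda)$, then it is merged in $X_{\xi+1}$. Since $\cl_\lambda$ is a generator, $(X_\lambda,\varphi_\lambda)$ is reduced.

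By Lemma \ref{merge}, for reduced $(X,\varphi)$ all the sets $\cl(P,X)$ with $P\in\cl_\lambda$ have cardinality less than $\kappa$. Since $\cl$ is fully embedded in $[\cl_\lambda^{\op},\Set]$, there is only a set of reduced objects up to isomorphism. Thus $F$ is petty, and (a) is proved.

(3) For $u,v\in FB$ regard the sieve $E_{u,v}$ as a presheaf on $\cl/B$ whose values have at most one element. This does not change its category of elements. The category $\cl/B$ is locally presentable, and the presheaf is finitary because $F$ is. By (a), the sieve $E_{u,v}$ is petty iff it is closed under $\cs$-colimits in $\cl/B$.

If all comparison maps of $F$ are injective, then every $E_{u,v}$ is closed under these colimits: given $g\colon\colim D\to B$ with $ugd_n=vgd_n$ for all $n$, we get $ug=vg$. The converse follows by taking $B=\colim D$ and $g=\id$. Now (b) follows from (a) and Remark \ref{known}(c).
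\end{proof}

\begin{corollary}\label{aft}
Let $\cl$ be locally presentable and let $U\colon\cl\to\cm$ preserve directed colimits. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $U$ preserves $\cs$-colimits,
\item[(ii)] $\cm(U-,C)$ is small for every $C\in\cm$, and
\item[(iii)] $\cp U\colon\cp\cl\to\cp\cm$ has a right adjoint.
\end{enumerate}
\end{corollary}

\begin{proof}
The presheaves $\cm(U-,C)$ are finitary, and (i) says that all their comparison maps are bijective. So i $\leftrightarrow$ ii follows from Theorem \ref{small}. The equivalence ii $\leftrightarrow$ iii holds for every functor \cite[Proposition 3.3]{DL}.
\end{proof}

\section{$\cp\ck$ is locally cartesian closed iff $\cs$-colimits are universal}

Colimits of a given shape are \emph{universal} if they are preserved by all pullback functors $f^*\colon\ck/A\to\ck/B$. Directed colimits are universal whenever they commute with finite limits. This is the case in locally finitely presentable categories \cite[Proposition 1.59]{LP} and in Grothendieck abelian categories.

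\begin{theorem}\label{main}
Let $\ck$ be a locally presentable category with universal directed colimits.
\begin{enumerate}
\item[(a)] $\cp\ck$ is cartesian closed iff $A\times-$ preserves $\cs$-colimits for every object $A$ of $\ck$.
\item[(b)] $\cp\ck$ is locally cartesian closed iff $\cs$-colimits are universal in $\ck$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every slice $\ck/A$ is locally presentable. For an object $f\colon B\to A$ of it, the endofunctor $f\times-$ is $f^*$ followed by composition with $f$. Colimits in slices are formed as in $\ck$, so $f\times-$ preserves the same colimits as $f^*$. In particular it preserves directed colimits. By Corollary \ref{aft}, the category $\ck/A$ is cartesian pre-closed iff $f^*$ preserves $\cs$-colimits for all $f$ with codomain $A$. For $A=1$ this gives (a), by Remark \ref{known}(d). For all $A$ it gives (b), by Proposition \ref{slices}.
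\end{proof}

\begin{corollary}\label{closure}
Let $\ck$ be as in Theorem \ref{main}, with $\cp\ck$ (locally) cartesian closed. Then $\cp[\ca,\ck]$ is (locally) cartesian closed for every small category $\ca$. If $\ck$ is a finitary variety, the same holds for $\cp\ck'$ for every subvariety $\ck'$.
\end{corollary}

\begin{proof}
Limits and colimits in $[\ca,\ck]$ are formed objectwise. A subvariety is closed under limits and directed colimits. It is also closed under $\cs$-colimits, since $\colim D$ is a homomorphic image of $D[\omega]$.
\end{proof}

In additive categories the condition of Theorem \ref{main}(b) is automatic. The reason is the following lemma, whose proof imitates Moore's proof that simplicial groups are Kan complexes.

\begin{lemma}\label{average}
Let $M_n$ be the free abelian group on $\cs(n,\Q)$. There is a compatible sequence $p_n\in M_n$ such that the coefficients of each $p_n$ have sum $1$.
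\end{lemma}

\begin{proof}
Let $M_0=\Z$ be generated by the empty tuple. For $1\le k\le n$ let $\partial_k\colon M_n\to M_{n-1}$ delete the $k$-th entry. Then $\partial_j\partial_k=\partial_{k-1}\partial_j$ for $j<k$. We need elements $p_n$ with $p_0=1$ and $\partial_kp_n=p_{n-1}$ for all $k$.

(1) Let $1\le k\le n$, and let $w\in M_{n-1}$ satisfy $\partial_jw=0$ for $j<k$. Then there is $w'\in M_n$ with $\partial_kw'=w$ and $\partial_jw'=0$ for $j<k$.

Indeed, let $V$ be the finite set of rationals occurring in $w$. If $k=n$, append to every tuple of $w$ one fixed rational greater than all members of $V$. If $k<n$, choose a rational $\delta>0$ less than all distances between distinct members of $V$, and insert $x_k-\delta$ in front of the $k$-th entry $x_k$ of every tuple. In both cases $\partial_kw'=w$. For $j<k$ the element $\partial_jw'$ is the image of $\partial_jw$ under the corresponding linear operation, so it is $0$.

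(2) Given $p_0,\dots,p_{n-1}$, start with $y=0\in M_n$ and correct it for $k=1,\dots,n$. Suppose that $\partial_jy=p_{n-1}$ for $j<k$, and put $w=p_{n-1}-\partial_ky$. For $j<k$ we have
$$
\partial_jw=p_{n-2}-\partial_{k-1}\partial_jy=p_{n-2}-\partial_{k-1}p_{n-1}=0 .
$$
By (1), the element $y+w'$ satisfies $\partial_j(y+w')=p_{n-1}$ for all $j\le k$. After $n$ corrections we obtain $p_n$.
\end{proof}

\begin{theorem}\label{additive}
Let $\ck$ be an additive locally presentable category with universal directed colimits. Then $\cp\ck$ is locally cartesian closed.
\end{theorem}

\begin{proof}
Let $D\colon\cs\to\ck$ be a diagram. Extending $a\mapsto e_a$ linearly, we get from Lemma \ref{average} a cocone $e_{p_n}\colon D_n\to D[\Q]$. Define an endomorphism $\varepsilon$ of $D[\Q]$ by
$$
\varepsilon e_a=e_{p_n}\qquad\text{for all }a\in\cs(n,\Q).
$$
Since the coefficients of $p_n$ have sum $1$, it is idempotent. For the same reason a morphism $g$ with domain $D[\Q]$ satisfies $g\varepsilon=g$ iff $ge_a$ depends only on the length of $a$. Such morphisms $g$ correspond to the cocones of $D$. Hence the colimit of $D$ is obtained by splitting $\varepsilon$.

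Now let $D$ be a diagram in $\ck/A$ and let $f\colon B\to A$. An integer combination of morphisms over $A$ with coefficient sum $1$ is again a morphism over $A$. The functor $f^*$ preserves such combinations, as one sees by composing with the two pullback projections. It also preserves the directed colimit $D[\Q]$. Therefore $\varepsilon$ is a morphism over $A$, and $f^*\varepsilon$ is the idempotent associated with the diagram $f^*D$. Every functor preserves splittings of idempotents, so $f^*$ preserves the colimit of $D$. Apply Theorem \ref{main}.
\end{proof}

\begin{exs}
(a) $\cp\ck$ is locally cartesian closed for all Grothendieck abelian categories and all additive locally finitely presentable categories. This includes $\Ab$, sheaves of modules, and torsion-free abelian groups.

(b) $\cp\Grp$ is locally cartesian closed. We apply Proposition \ref{slices} to objects $B\to A$ and $C\to A$. An element of the presheaf in question consists of $p\colon X\to A$ and $\varphi\colon B\times_AX\to C$ over $A$. Regard $N=\ker p$ as a subgroup of $B\times_AX$. Then $J=N\cap\ker\varphi$ is normal in $N$, of index at most $|C|$, and it has at most $|A|$ conjugates in $X$. Their intersection $J'$ is normal in $X$, of index at most $|A|\cdot|C|^{|A|}$. As $\varphi$ factorizes through $(B\times_AX)/J'=B\times_A(X/J')$, the presheaf is petty. Pullbacks preserve surjections, so each sieve $E_{u,v}$ is generated by inclusions of subgroups and is petty as well.

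By Corollary \ref{closure} the same conclusion holds for all varieties of groups and for simplicial groups.

(c) For every locally presentable $\cl$ the category $\cp(\cl^{\op})$ of accessible functors $\cl\to\Set$ is locally cartesian closed, whether or not $\cl$ is extensive. The presheaves in Proposition \ref{slices} are here the functors $(A/\cl)(c,f+-)$ on $A/\cl$. They are accessible, hence small \cite[Section 2]{DL}.
\end{exs}

\section{$\cp\ck$ can be cartesian closed but not locally so}

If a complete category $\ck$ is cartesian closed, or has biproducts, or is coextensive, then each $\ck(A\times-,B)$ is a coproduct of representables \cite[Examples 2.9 and 3.14]{AR}. Hence $\cp\ck$ is cartesian closed. The same is true for $\Mon$: a homomorphism $A\times X\to B$ consists of some $h\colon A\to B$ and a homomorphism from $X$ into the centralizer of $h[A]$.

For $f\colon B\to A$ and $C\in\ck$ consider the presheaf
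$$
F_{f,C}=\ck(B\times_A-,C)\quad\text{on}\quad\ck/A .
$$
It is isomorphic to $(\ck/A)(f\times-,\pi)$ for the projection $\pi\colon C\times A\to A$. By Proposition \ref{slices} it must be small if $\cp\ck$ is locally cartesian closed. The next two examples use only this observation.

\begin{example}\label{cat}
$\cp\Cat$, $\cp\Mon$, $\cp\CMon$ and $\cp\CRig$ are not locally cartesian closed.

(1) In $\Mon$ let $f$ be the inclusion of $B=2\N$ into $A=(\N,+)$. Let $C=\{1,\epsilon,0\}$, where $\epsilon^2=0$ and $0$ is absorbing. For a set $V$ let $X$ be the free monoid on $V$, with the length map to $A$. Then $B\times_AX$ is the monoid of words of even length. Define $\varphi\colon B\times_AX\to C$ by sending the empty word to $1$, the words $vv$ $(v\in V)$ to $\epsilon$, and all other words to $0$. This is a homomorphism.

Let $g\colon(X,\varphi)\to(W,w)$ be a morphism of $\el F_{f,C}$. If $v,v'\in V$ and $g(v)=g(v')$, then
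$$
\varphi(vv')=w\big(g(v)g(v')\big)=w\big(g(v)g(v)\big)=\varphi(vv)=\epsilon,
$$
so $v=v'$. Thus $W$ has at least $|V|$ elements. As $V$ is arbitrary, $F_{f,C}$ is not petty.

(2) In $\Cat$ use the same monoids as one-object categories. Now $W$ can be any small category, and the computation shows that it has at least $|V|$ morphisms. In $\CMon$ use the free commutative monoid on $V$.

(3) The category $\CRig$ is coextensive, see \cite{L}. Let $B=\N[t^2]\subseteq A=\N[t]$, and map $X=\N[V]$ to $A$ by $v\mapsto t$. Since coefficients cannot cancel, $B\times_AX$ consists of the polynomials all of whose monomials have even degree. Extend $\varphi$ linearly, with values in the monoid semiring $\N[C]$, and argue as in (1).
\end{example}

In the language of Theorem \ref{main}, the $\cs$-diagram of free monoids on $n$ generators has the colimit $\N$, and pulling back to $2\N$ does not preserve it.

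\begin{example}\label{freyd}
There is a complete and cocomplete abelian category $\ck$ for which $\cp\ck$ is not locally cartesian closed. We use the kind of category by which Freyd \cite{F0} showed that $\operatorname{Ext}$ can be large. Its objects are abelian groups with endomorphisms $t_\alpha$, indexed by all ordinals, such that $t_\alpha=0$ for all sufficiently large $\alpha$. Morphisms commute with all $t_\alpha$. Limits and colimits are formed as in $\Ab$.

Let $A=C=\Z$ with all $t_\alpha=0$, and let $f\colon0\to A$. Let $X_\alpha=\Z\oplus\Z$ with $t_\alpha(m,n)=(0,m)$ and all other operations zero. The first projection $X_\alpha\to A$ and the map $\varphi(0,n)=n$ on its kernel form an element of $F_{f,C}$. If $g$ is a morphism from it to $(W,w)$, then
$$
w\big(t_\alpha g(1,0)\big)=w\big(g(0,1)\big)=1 .
$$
So $t_\alpha\ne0$ on $W$. For any set of objects $W$ some $t_\alpha$ vanishes on all of them. Hence $F_{f,C}$ is not petty.
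\end{example}

\begin{remark}
These examples refute \cite[Theorem 3.19]{AR} and all three cases of \cite[Corollary 3.20]{AR}. The proof given there identifies weak simple products with weak dependent products. For a finitely complete category, the former characterize cartesian closedness of the exact completion. Local cartesian closedness requires the latter, which are taken along arbitrary morphisms and not only along projections, see \cite{CR,E}.
\end{remark}

We turn to the question in \cite[Remark 3.13]{AR}: if all presheaves $\ck(A\times-,B)$ are petty, must they be small?

\begin{prop}
There is a locally finitely presentable category $\ck$ such that all presheaves $\ck(A\times-,B)$ are petty, but not all of them are small. In particular, $\cp\ck$ is not cartesian closed.
\end{prop}

\begin{proof}
(1) The objects of $\ck$ are the pairs $(R,\emptyset)$ with $R$ a nonzero commutative unital ring, and the pairs $(0,V)$ with $0$ the zero ring and $V$ an abelian group. Morphisms are homomorphisms of two-sorted algebras. Thus there is exactly one morphism $(R,\emptyset)\to(0,V)$, and none in the opposite direction.

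These are the models of a finitary limit theory. It consists of the axioms of commutative rings in the first sort, associativity, commutativity and $v+(w+(-w))=v$ in the second sort, and the sentences
$$
(\forall v)(0=1)\qquad\text{and}\qquad 0=1\ \Rightarrow\ (\exists!v)(v+v=v),
$$
where $0,1$ are the ring constants. So $\ck$ is locally finitely presentable \cite[Theorem 5.9]{LP}, with products formed sortwise.

(2) Write $\rho X$ for the ring of an object $X$. For every commutative ring $T$ the presheaf $\CRing(\rho-,T)$ is representable: by $(T,\emptyset)$ if $T\ne0$, and by the terminal object otherwise. We distinguish three cases.

If $B=(T,\emptyset)$, then
$$
\ck(A\times X,B)\cong\coprod_{e=e^2\in T}\CRing(\rho A,eT)\times\CRing(\rho X,(1-e)T),
$$
so $\ck(A\times-,B)$ is a coproduct of representables.

If $B=(0,V')$ and $A=(R,\emptyset)$, then $\ck(A\times-,B)$ is the terminal presheaf, which is representable.

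If $B=(0,V')$ and $A=(0,V)$, the presheaf has singleton values at the objects $(R,\emptyset)$, and the value $\Ab(V\oplus W,V')$ at $(0,W)$. Every element maps to one of the elements $[h,\id]\colon V\oplus V'\to V'$, where $h\in\Ab(V,V')$.

So the presheaf is petty in all cases.

(3) Let $A=B=(0,\Z)$, and consider the elements $u=0$ and $v=\id$ of $\ck(A\times1,B)$. The sieve $E_{u,v}$ on $1$ consists of all objects $(R,\emptyset)$. It is not petty, because a field has no homomorphism into a nonzero ring of smaller cardinality. By Remark \ref{known}(c), $\ck(A\times-,B)$ is not small.
\end{proof}

Open problem 2.17 of \cite{AR} concerns the free coproduct completion $\Sigma\ck$. It, too, is settled by a colimit that is not universal.

\begin{prop}
If a finitely complete additive category $\ck$ has a nonzero object, then $\Sigma\ck$ is not locally cartesian closed. In particular, $\Sigma\Ab$ is not.
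\end{prop}

\begin{proof}
The full embedding $\ck\to\Sigma\ck$ preserves limits. It also preserves pushouts, since a cocone from a connected diagram in $\ck$ to a family selects a single member of the family. So if $\Sigma\ck$ is locally cartesian closed, all pushouts existing in $\ck$ are stable under pullback. Now $A\oplus A$ is the pushout of $A\leftarrow0\to A$. Pulling back along the diagonal $A\to A\oplus A$ exhibits $A$ as the pushout of $0\leftarrow0\to0$. Hence $A=0$.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{main} can be omitted.

(1) In the category of Example \ref{freyd} both directed colimits and $\cs$-colimits are universal, because this is so in $\Ab$. Yet its free cocompletion is not locally cartesian closed. So local presentability cannot be weakened to completeness and cocompleteness.

(2) Add to the chain $0<1<\dots<\omega$ an element $a$ between $0$ and $\omega$, incomparable with all the others. The resulting complete lattice $\ck$ is locally presentable, and $\cp\ck$ is a presheaf topos. But $a\wedge-$ does not preserve the colimit $\omega$ of the $\cs$-diagram $D_n=n$.
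\end{remark}

For locally presentable categories whose directed colimits are not universal, we have no criterion beyond Proposition \ref{slices}.

\begin{problem}
Can local cartesian closedness of $\cp\ck$ be characterized without a smallness condition for all locally presentable categories $\ck$?
\end{problem}

\end{document}
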